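\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Splitting theorems along a single line]
{Sharp splitting theorems for Bakry-\'Emery Ricci curvature
with the weight controlled on a single line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove splitting theorems for complete manifolds with nonnegative
$m$-dimensional Bakry-\'Emery Ricci curvature, $m\leq1$ or
$m=\infty$, in which the weight is restricted only along the given
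line. The growth conditions are sharp. The conclusion fails for
$1<m<n$ and for non-gradient drifts.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Cheeger and Gromoll \cite{CG}, a complete manifold
with nonnegative Ricci curvature splits off every line that it
contains. For the Bakry-\'Emery Ricci curvature this is true, in
general, only under a hypothesis on the weight. In this paper we
show that the hypothesis is needed only along the line itself, and
we find its sharp form.

Let $(M,g)$ be a smooth complete connected Riemannian manifold of
dimension $n\geq2$, let $\phi\in C^2(M)$, and put
$L=\Delta-\nabla\phi\cdot\nabla$. For $m\neq n$, the $m$-dimensional
Bakry-\'Emery Ricci curvature \cite{BE} is
$$\Ric_m=\Ric+\Hess\phi-\frac{d\phi\otimes d\phi}{m-n},
\qquad \Ric_\infty=\Ric+\Hess\phi .$$
Note that $\Ric_m\leq\Ric_\infty\leq\Ric_{m'}\leq\Ric_1$ if $m>n$
and $m'<1$. Thus $\Ric_1\geq0$ is the weakest of the corresponding
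curvature conditions.

For $n<m<\infty$, Fang, Li and Zhang \cite{FLZ} proved the splitting
theorem with no assumption on $\phi$. For $m=\infty$ the hyperbolic
space shows that some assumption is necessary. Lichnerowicz
\cite{Li} assumed $\phi$ bounded, see also \cite{WW}. The main
theorem of \cite{FLZ} requires only that $\phi$ be bounded above on
$M$, and it is remarked there that an averaged sublinear upper bound
along every ray is enough. Wylie \cite{Wy} extended the theorem to
$m<1$ and obtained a warped product splitting for $m=1$. He assumed
an upper bound on $\phi$ or, more generally, a completeness
condition which makes $\int e^{-2\phi/(n-1)}$ diverge along every
ray of $M$.

These hypotheses concern the whole manifold. The reason is that the
Laplacian of a Busemann function at a point is estimated along an
asymptotic ray from that point, and such a ray may move far away
from the line. Our main theorem uses only the restriction of $\phi$
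to the line. All geodesics have unit speed, and for a line or ray
$\gamma$ we write
$$f(t)=\phi(\gamma(t)).$$

\begin{theorem}\label{t1}
Suppose that $\Ric_1\geq0$ and that $M$ contains a line $\gamma$
with
\begin{equation}\label{div}
\int_0^\infty e^{-2f(t)/(n-1)}\,dt
=\int_{-\infty}^0 e^{-2f(t)/(n-1)}\,dt=\infty .
\end{equation}
Then there are a complete manifold $(N,g_N)$, a function
$\phi_N\in C^2(N)$ and an identification $M=N\times\R$ under which
$\gamma(t)=(y_0,t)$ and
$$g=e^{2f(t)/(n-1)}g_N+dt^2,\qquad \phi(y,t)=\phi_N(y)+f(t).$$
\end{theorem}

We say that $M$ \emph{splits along} $\gamma$ if it is isometric to a
Riemannian product $N\times\R$ in which $\gamma(t)=(y_0,t)$. For
$m<1$ we obtain a necessary and sufficient condition. It involves
the constant
$$c_m=\tfrac12\Bigl(n-m+\sqrt{(n-m)(1-m)}\Bigr)>\tfrac{n-1}{2}.$$

\begin{theorem}\label{t2}
Suppose that $\Ric_m\geq0$ for some $m<1$, and let $\gamma$ be a
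line. The following are equivalent.
\begin{enumerate}
\item[(i)] $\displaystyle\liminf_{T\to\infty}\frac1{T^2}
\int_{-T}^Te^{f(t)/c_m}\,dt=0$.
\item[(ii)] For some $c\in[\frac{n-1}2,c_m)$, the integral
$\int_0^\infty e^{-f(\pm t)/c}\,dt$ diverges for both signs.
\item[(iii)] $f$ is constant.
\item[(iv)] $M$ splits along $\gamma$, and $\phi$ is constant on
each $\R$-factor.
\end{enumerate}
In particular, (iv) holds if $f(t)-c_m\log|t|\to-\infty$ as
$|t|\to\infty$.
\end{theorem}

This yields a decomposition with no hypothesis on $\phi$.

\begin{corollary}\label{c1}
Suppose that $\Ric_m\geq0$, where $m<1$ or $m=\infty$. Then $M$ is
isometric to $N\times\R^l$, the function $\phi$ is constant on each
$\R^l$-factor, and $\phi$ is unbounded above on every line of $N$.
\end{corollary}

If $m=\infty$ and $\phi$ is bounded above, then $N$ has no line, and
we recover \cite[Theorem 1.1]{FLZ}. To complete the picture we
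record the exact criterion for $m=\infty$. It holds for any lower
curvature bound.

\begin{theorem}\label{t3}
Suppose that $\Ric_\infty\geq\lambda g$ with $\lambda\in\R$. For a
line $\gamma$ put
$$a_\pm=\liminf_{t\to\infty}\frac{f(\pm t)-\lambda t^2/2}{t}.$$
Then $a_\pm>-\infty$ and $a_++a_-\geq0$. Equality holds if and only
if $M$ splits along $\gamma$ and
$\phi(y,t)=\phi_N(y)+at+\lambda t^2/2$ for some constant $a$ and
some function $\phi_N$.
\end{theorem}

The hypotheses cannot be relaxed. For $n\geq3$, Theorem \ref{t4}
shows that Theorem \ref{t1} fails for every admissible function $f$
violating \eqref{div}, and that Theorem \ref{t2} fails for
$f(t)=c_m\log\sqrt{1+t^2}$. It also shows that for $1<m<n$ there is
no warped product splitting even for compactly supported $\phi$,
which answers a question in the introduction of \cite{Wy}. Finally,
although the results of \cite{Wy} have versions for vector fields,
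ours do not. For $n\geq4$, Theorem \ref{t5} gives a manifold which
does not split, together with a vector field $X$ that vanishes on a
line and satisfies $\Ric+\frac12\mathcal L_Xg\geq0$.

Besides \cite{Wy}, the closest earlier work is that of Munteanu and
Wang \cite{MW}. Under a lower bound on $\Ric_\infty$, they estimated
the weighted Laplacian of the distance by the values of $\phi$ at
the two endpoints and the volume Jacobian, and they removed the
Jacobian by integration. We use this idea. They applied it under
global growth conditions on $\phi$, but Theorem \ref{t3} follows
from their inequality with little further work, and we claim only
its formulation. For solitons a criterion of this kind is already
known, see \cite[Theorem 4.1]{SMM}. When only $\Ric_1\geq0$ is
assumed, this integration is not enough even for constant $f$. The
new ingredient is an $L^2$ bound for the angle at which minimal
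geodesics from a compact set meet the line, and it produces exactly
the integrals in \eqref{div}. We also note that the interval in
Theorem \ref{t2}(ii) corresponds to the nonnegative part of the
$\epsilon$-range of Lu, Minguzzi and Ohta \cite{LMO}. Their
Lorentzian splitting theorem imposes its integral condition on all
timelike geodesics.

Section 2 contains the estimates for the Busemann functions.
Theorems \ref{t1}, \ref{t2}, \ref{t3} and Corollary \ref{c1} are
proved in Section 3. Section 4 is devoted to the examples and to
some remarks.

\section{Laplacian estimates for the Busemann function}

We have no pointwise control along the asymptotic rays, so we work
with distributions, as in \cite{SY, MW}, instead of barriers. From
now on
$$k=n-1,\qquad d\mu=e^{-\phi}dv .$$
The operator $L$ is symmetric with respect to $\mu$.

Given $p\in M$, let $\rho=d(p,\cdot)$, and let $\Omega_p$ be the
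complement of $p$ and its cut locus. This is an open set of full
measure. On $\Omega_p$ we use polar coordinates
$x=\exp_p(\rho\,\xi(x))$ and write $dv=J\,d\rho\,d\xi$. Let $K$ be a
compact set with $d(p,K)>1$. We need three standard facts.

First, $\rho$ is locally semiconcave away from $p$, so the singular
part of its Laplacian is nonpositive. Thus, for
$0\leq\zeta\in C_0^\infty(M)$ supported in $K$,
\begin{equation}\label{weak}
\int_M\rho\,L\zeta\,d\mu\leq\int_{\Omega_p}\zeta\,L\rho\,d\mu .
\end{equation}
Second, the last unit segment of a minimal geodesic from $p$ to a
point of $K$ lies in the closed $1$-neighborhood of $K$, where
$\Ric$ is bounded below. The Riccati comparison on this segment
gives
\begin{equation}\label{loc}
L\rho\leq C_K\quad\text{on }K\cap\Omega_p,
\end{equation}
with $C_K$ independent of $p$. Third, the values of $\rho$ on $K$
lie in an interval of length $\operatorname{diam}K$. Hence, for any
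measurable subset $A$ of the unit sphere of $T_pM$,
\begin{equation}\label{jac}
\int_{\{x\in K\cap\Omega_p:\ \xi(x)\in A\}}\frac{dv}{J}
\leq|A|\operatorname{diam}K .
\end{equation}

\begin{lemma}\label{l1}
Let $\sigma:[0,\rho]\to M$ be the minimal geodesic from $p$ to
$x\in\Omega_p$. If $\psi\in C^2([0,\rho])$ satisfies
$\Ric(\dot\sigma,\dot\sigma)+\psi''+\psi'^2/k\geq0$, then
$$\Delta\rho(x)-\psi'(\rho)\leq
k\left(\frac{e^{\psi(0)-\psi(\rho)}}{J(x)}\right)^{1/k}.$$
\end{lemma}

\begin{proof}
Put $y(t)=J(\sigma(t))^{1/k}$ and $v=e^{\psi/k}$. We have
$ky'/y=\Delta\rho$ along $\sigma$, and $y\to0$, $y'\to1$ as
$t\to0$. The traced Riccati equation and the hypothesis give
$$\frac{y''}{y}\leq-\frac{\Ric(\dot\sigma,\dot\sigma)}{k}
\leq\frac{v''}{v}.$$
So $y'v-yv'=yv(\Delta\rho-\psi')/k$ is nonincreasing. Its limit at
$t=0$ is $v(0)$, and the lemma follows.
\end{proof}

Now let $\gamma$ be a ray, and put
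$$\rho_T=d(\gamma(T),\cdot),\qquad b_T=T-\rho_T .$$
As $T\to\infty$, the functions $b_T$ increase locally uniformly to
the Busemann function $b$. For $x\in\Omega_{\gamma(T)}$, let
$\theta_T(x)\in[0,\pi]$ be the angle at $\gamma(T)$ between
$-\dot\gamma(T)$ and the minimal geodesic to $x$. The next lemma
uses no curvature assumption.

\begin{lemma}\label{l2}
For every compact set $K$, the function
$E(T)=\int_K\theta_T^2\,dv$ is integrable on $[0,\infty)$.
\end{lemma}

\begin{proof}
The set of pairs $(x,T)$ with $x\in\Omega_{\gamma(T)}$ is open, and
its complement has measure zero by Fubini's theorem. On this set the
first variation formula gives
$$\frac{\partial}{\partial T}b_T(x)=1-\cos\theta_T(x)
\geq\frac{2}{\pi^2}\,\theta_T(x)^2 .$$
Moreover, $b_T(x)$ is Lipschitz in $T$ and
$|b_T(x)|\leq d(x,\gamma(0))$. Hence, for almost every $x$,
$$\int_0^\infty\theta_T(x)^2\,dT\leq\pi^2d(x,\gamma(0)).$$
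It remains to integrate over $K$.
\end{proof}

We come to the main estimate.

\begin{lemma}\label{l3}
Suppose that $\Ric_1\geq0$ and that $\gamma$ is a ray with
$\int_0^\infty e^{-2f/k}\,dt=\infty$. Then $Lb\geq0$ in the sense of
distributions.
\end{lemma}

\begin{proof}
Let $0\leq\zeta\in C_0^\infty(M)$ have support $K$. We take $T$ so
large that $d(\gamma(T),K)>1$, and we denote by $C$ constants that
may depend on $K$ but not on $T$. Put $H_T=\max\{L\rho_T,0\}$ on
$\Omega_{\gamma(T)}$. Lemma \ref{l1}, with $p=\gamma(T)$ and
$\psi=\phi\circ\sigma$, gives
\begin{equation}\label{point}
H_T(x)^k\leq k^k\,\frac{e^{f(T)-\phi(x)}}{J(x)}.
\end{equation}

Let $\alpha>0$. The unit vectors at $\gamma(T)$ within angle
$\alpha$ of $-\dot\gamma(T)$ form a set of measure at most
$C\alpha^k$. By \eqref{point} and \eqref{jac},
$$\int_{K\cap\{\theta_T\leq\alpha\}}H_T^k\,dv
\leq Ce^{f(T)}\alpha^k .$$
On the rest of $K$ we use \eqref{loc} and Chebyshev's inequality:
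$$\int_{K\cap\{\theta_T>\alpha\}}H_T^k\,dv
\leq C\alpha^{-2}E(T).$$
The choice $\alpha=\tau e^{-f(T)/k}$ yields, for every $\tau>0$,
\begin{equation}\label{key}
\int_KH_T^k\,dv\leq
C\bigl(\tau^k+\tau^{-2}E(T)e^{2f(T)/k}\bigr).
\end{equation}

By Lemma \ref{l2}, $E$ is integrable, whereas $e^{-2f/k}$ is not.
So there is a sequence $T_i\to\infty$ with
$E(T_i)e^{2f(T_i)/k}\to0$. Letting first $i\to\infty$ and then
$\tau\to0$ in \eqref{key}, we see that $H_{T_i}\to0$ in $L^k(K)$,
and hence in $L^1(K)$. Since $\int L\zeta\,d\mu=0$, inequality
\eqref{weak} gives
$$\int_Mb\,L\zeta\,d\mu
=-\lim_{i\to\infty}\int_M\rho_{T_i}L\zeta\,d\mu
\geq-\lim_{i\to\infty}\int_K\zeta H_{T_i}\,d\mu=0. \qedhere$$
\end{proof}

For $m=\infty$ the angle is not needed, and the argument is
essentially the one in \cite{MW}.

\begin{lemma}\label{l4}
Suppose that $\Ric_\infty\geq\lambda g$. For a ray $\gamma$ put
$a=\liminf_{t\to\infty}(f(t)-\lambda t^2/2)/t$. Then $a>-\infty$. If
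$a<\infty$, then $Lb\geq-a-\lambda b$ in the sense of distributions.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, and let $p=\gamma(T)$, $x\in\Omega_p$ and
$\rho=\rho_T(x)$. We apply Lemma \ref{l1} to
$$\psi(t)=\phi(\sigma(t))-\frac{\lambda t^2}2
+\Bigl(\frac{f(T)-\phi(x)}{\rho}+\frac{\lambda\rho}2
+\varepsilon\Bigr)t .$$
This function satisfies
$\Ric(\dot\sigma,\dot\sigma)+\psi''\geq0$ and
$\psi(\rho)-\psi(0)=\varepsilon\rho$. We obtain
\begin{equation}\label{mw}
L\rho_T(x)\leq\frac{f(T)-\phi(x)}{\rho}-\frac{\lambda\rho}{2}
+\varepsilon+ke^{-\varepsilon\rho/k}J(x)^{-1/k}.
\end{equation}
Let $K$ be compact. Since $J^{-1/k}\leq1+J^{-1}$, the last term
tends to zero in $L^1(K)$ as $T\to\infty$, by \eqref{jac}.

Let $a'>a$ be real, and choose $T_i\to\infty$ with
$f(T_i)-\lambda T_i^2/2\leq a'T_i$. For $T=T_i$,
$$\frac{f(T)-\phi}{\rho_T}-\frac{\lambda\rho_T}2
\leq\frac{a'T-\phi}{\rho_T}
+\lambda b_T\,\frac{T+\rho_T}{2\rho_T},$$
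and the right side tends to $a'+\lambda b$ uniformly on $K$. Now
\eqref{weak} gives $Lb\geq-a'-\varepsilon-\lambda b$. This cannot
hold for all real $a'$, so $a>-\infty$. Finally let $a'\to a$ and
$\varepsilon\to0$.
\end{proof}

\begin{remark}
Inequality \eqref{mw} holds for every real $\varepsilon$. Minimizing
in $\varepsilon$ gives exactly the comparison inequality of
\cite[Section 2]{MW}.
\end{remark}

For a line $\gamma$, let $b^\pm$ be the Busemann functions of the
rays $t\mapsto\gamma(\pm t)$. The following is the classical
argument of \cite{CG}. We give it because $\phi$ is only $C^2$.

\begin{lemma}\label{l5}
Suppose that $Lb^\pm\geq-a_\pm-\lambda b^\pm$ in the sense of
distributions, where $\lambda,a_\pm\in\R$ and $a_++a_-\leq0$. Then
$a_++a_-=0$, the function $b=b^+=-b^-$ is $C^2$, and
\begin{equation}\label{boch}
\begin{gathered}
|\nabla b|=1,\qquad Lb=-a_+-\lambda b,\\
|\Hess b|^2+\Ric_\infty(\nabla b,\nabla b)=\lambda .
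\end{gathered}
\end{equation}
The set $N=b^{-1}(0)$ is connected, and the flow of $\nabla b$
defines a $C^1$ diffeomorphism $N\times\R\to M$ under which $b=t$
and $\gamma(t)=(\gamma(0),t)$.
\end{lemma}

\begin{proof}
The Lipschitz function $w=-b^+-b^-$ is nonnegative, vanishes on
$\gamma$, and satisfies
$$Lw\leq a_++a_--\lambda w\leq|\lambda|w$$
weakly. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, its
zero set is open. Hence $w\equiv0$. It follows that $a_++a_-=0$ and
$Lb=-a_+-\lambda b$. The coefficients of $L$ are $C^1$, so $b$ is
$C^2$ by elliptic regularity.

The function $b$ is $1$-Lipschitz and increases at unit rate along
an asymptotic ray from each point. Thus $X=\nabla b$ is a $C^1$ unit
vector field with $\nabla_XX=0$, and $X=\dot\gamma$ along $\gamma$.
Its flow $\Phi_t(x)=\exp_x(tX)$ is complete and satisfies
$b\circ\Phi_t=b+t$. This gives the diffeomorphism, and $N$ is
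connected because $M$ is.

Put $S=\nabla X$. The fields $Y(t)=d\Phi_t(v)$, $v\in T_xM$, are
Jacobi fields with $Y'=SY$, and they span the tangent space at each
time. Hence $S$ is smooth along each flow line and solves the
Riccati equation there. Taking the trace, we get
$X(Lb)=-|S|^2-\Ric_\infty(X,X)$. Since $X(Lb)=-\lambda$, the last
identity in \eqref{boch} follows.
\end{proof}

\section{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{l3} we have $Lb^\pm\geq0$, so Lemma \ref{l5} applies
with $\lambda=a_\pm=0$. From here we follow \cite{Wy}. Put
$X=\nabla b$ and $S=\nabla X$. Then $SX=0$ and $\tr S=X\phi$, and
\eqref{boch} becomes
$$\Bigl(|S|^2-\frac{(\tr S)^2}{k}\Bigr)+\Ric_1(X,X)=0 .$$
Both terms are nonnegative, so both vanish. Therefore
\begin{equation}\label{umb}
\Hess b=h\,(g-db\otimes db),\qquad h=X\phi/k .
\end{equation}
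The right side is $C^1$, so $b$ is $C^3$. For $V\perp X$ we compute
\begin{align*}
\Ric(X,V)&=(\operatorname{div}\Hess b)(V)-V(\Delta b)=(1-k)\,Vh,\\
\Hess\phi(X,V)&=k\,Vh-h\,V\phi,\\
(X\phi)(V\phi)/k&=h\,V\phi .
\end{align*}
Adding these gives $\Ric_1(X,V)=Vh$. Since $\Ric_1\geq0$ and
$\Ric_1(X,X)=0$, we conclude that $Vh=0$. The level sets of $b$ are
connected, so $h$ is a function of $b$. Evaluating on $\gamma$, we
find $h=f'(b)/k$.

The function $f$ is smooth, because
$f''+f'^2/k=-\Ric(\dot\gamma,\dot\gamma)$. Then \eqref{umb} shows
that $b$ is smooth. On $N\times\R$ write $g=g_t+dt^2$. We have shown
that
$$\partial_tg_t=\frac{2f'(t)}{k}\,g_t,\qquad
\partial_t\phi=f'(t).$$
Integration gives the asserted formulas, with
$g_N=e^{-2f(0)/k}g_0$. This metric is complete because $N$ is closed
in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Clearly (iv) implies (iii), and (iii) implies (i) and (ii). Since
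$\Ric_1\geq\Ric_m$, Theorem \ref{t1} shows that (iii) implies (iv).
It remains to deduce (iii) from each of (i) and (ii).

As $\gamma$ is a line, the second variation formula gives
$\int\Ric(\dot\gamma,\dot\gamma)\psi^2\leq k\int\psi'^2$ for every
compactly supported Lipschitz function $\psi$ on $\R$. Using
$\Ric_m\geq0$ and integrating by parts, we get
$$\int_\R\Bigl(k\psi'^2-2f'\psi\psi'
+\frac{f'^2\psi^2}{n-m}\Bigr)dt\geq0 .$$
For $c>0$, put $W=e^{f/c}$ and $\psi=W^{1/2}\chi$. The inequality
becomes
\begin{equation}\label{form}
\int_\R W\Bigl(k\chi'^2+\frac{k-2c}{c}f'\chi\chi'
+\frac{P(c)}{c^2}f'^2\chi^2\Bigr)dt\geq0,
\end{equation}
where
\begin{equation}\label{P}
P(c)=\frac{c^2}{n-m}-c+\frac k4 .
\end{equation}
The larger root of $P$ is $c_m$, and $P(k/2)<0$ because $n-m>k$. So
$P<0$ on $[k/2,c_m)$.

Assume (ii). By \eqref{form} and the Cauchy-Schwarz inequality,
$$\int Wf'^2\chi^2\,dt\leq C\int W\chi'^2\,dt,$$
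with $C$ independent of $\chi$. Since $1/W$ has infinite integral at
both ends, we can choose $\chi$ equal to $1$ on any given bounded
interval and with $\int W\chi'^2$ arbitrarily small. Hence
$f'\equiv0$.

Assume (i), and take $c=c_m$. Since $Wf'=cW'$, an integration by
parts turns \eqref{form} into
$$Q(\chi):=\int_\R W\bigl(k\chi'^2+(c-k/2)(\chi^2)''\bigr)dt\geq0,
\qquad\chi\in C_0^\infty(\R).$$
Fix $\chi_1\in C_0^\infty(-1,1)$ equal to $1$ on
$[-\frac12,\frac12]$, and let $\chi_T(t)=\chi_1(t/T)$. Then
$Q(\chi_T)\leq CT^{-2}\int_{-T}^TW$, so $Q(\chi_T)\to0$ along a
sequence $T\to\infty$. For $\eta\in C_0^\infty(\R)$, $\tau\in\R$ and
large $T$,
$$0\leq Q(\chi_T+\tau\eta)
=Q(\chi_T)+(2c-k)\,\tau\int W\eta''\,dt+\tau^2Q(\eta).$$
Let $T\to\infty$ along the sequence. As $\tau$ is arbitrary and
$2c>k$, we obtain $\int W\eta''=0$ for all $\eta$. Thus $W$ is
affine. It is positive on $\R$, so it is constant.
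\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Since $\Ric_0\geq\Ric_\infty$, we may assume $m<1$. We argue by
induction on $n$, now allowing $n=1$. If $\phi$ is unbounded above
on every line, take $l=0$. Otherwise let $\gamma$ be a line on which
$\phi$ is bounded above. If $n=1$, then $M=\R$ and $e^{\phi/(1-m)}$
is convex and bounded, hence constant. If $n\geq2$, Theorem \ref{t2}
gives $M=N'\times\R$, with $\phi$ a function on $N'$. On $N'$ we
have $\Ric_{m-1}\geq0$, so the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Lemma \ref{l4}, $a_\pm>-\infty$. Suppose that $a_++a_-\leq0$.
Then both numbers are finite, and Lemmas \ref{l4} and \ref{l5} give
$a_++a_-=0$ and \eqref{boch}. Since $\Ric_\infty\geq\lambda g$, we
get $\Hess b=0$. Thus $M$ splits along $\gamma$, and
$\partial_t\phi=-Lb=a_++\lambda t$. Conversely, if $\phi$ has the
stated form, then $a_+=a$ and $a_-=-a$.
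\end{proof}

\section{Some remarks on the hypotheses}

We now show that the assumptions of our theorems are needed. We say
that a metric is \emph{warped} if it has the form
$w(t)^2g_N+dt^2$ on a product $N\times\R$. Riemannian products with
$\R$ are a special case. The following lemma converts strict
positivity of the curvature at one point into the failure of any
such splitting.

\begin{lemma}\label{l6}
Let $n\geq3$, let $\gamma$ be a line in $(M,g)$, and let $U$ be a
nonempty open set disjoint from $\gamma$. There are complete metrics
$\tilde g$, arbitrarily $C^2$-close to $g$ and equal to $g$ outside
a fixed compact subset of $U$, which are not warped and for which
$\gamma$ is a line.
\end{lemma}

\begin{proof}
For a warped metric, the bivectors $\partial_t\wedge V$ with
$V\perp\partial_t$ are eigenvectors of the curvature operator with
one and the same eigenvalue. So at every point there is an
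eigenvalue of multiplicity at least $n-1\geq2$. On the other hand,
algebraic curvature operators with simple spectrum are dense.
Indeed, the discriminant is a polynomial, and it is nonzero on an
operator that is diagonal in a basis $e_i\wedge e_j$ with distinct
entries.

Take normal coordinates $y$ at a point $z\in U$, and a cutoff
function $\chi\geq0$ supported in $U$ and equal to $1$ near $z$. For
a small algebraic curvature tensor $A$, put
$$\tilde g_{ij}=g_{ij}+\chi\Bigl(C|A||y|^2\delta_{ij}
-\tfrac13A_{iajb}\,y^ay^b\Bigr),$$
where $C=C(n)$ is so large that $\tilde g\geq g$. The curvature
operator at $z$ changes by $A$ plus a multiple of the identity, so
it has simple spectrum for suitable arbitrarily small $A$. Since
$\tilde g\geq g$, with equality along $\gamma$, the metric
$\tilde g$ is complete and $\gamma$ is still a line.
\end{proof}

Call a smooth function $f$ on $\R$ \emph{admissible} if
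$\sup e^{2f/k}f''<\infty$. This is no restriction for our purpose.
By \cite[Section 2]{Wy}, it holds whenever $f$ occurs in a space
with $\Ric_1\geq0$ of the form described in Theorem \ref{t1}.

\begin{theorem}\label{t4}
Let $n\geq3$. In each of the following cases there is a complete
metric on $S^{n-1}\times\R$ which is not warped, satisfies
$\Ric_m\geq0$ for $\phi(y,t)=f(t)$, and has a line
$\gamma(t)=(y_0,t)$.
\begin{enumerate}
\item[(a)] $m=1$, and $f$ is any admissible function for which
\eqref{div} fails.
\item[(b)] $m<1$, and $f(t)=c_m\log\sqrt{1+t^2}$.
\item[(c)] $1<m<n$, and $f$ is any nonconstant admissible function,
for instance one with compact support.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider $g=\delta^2e^{2u(t)}g_{S^k}+dt^2$, for which all the curves
$t\mapsto(y,t)$ are lines. The eigenvalue of $\Ric_m$ on
$\partial_t$ is
$$\mathcal R=-k(u''+u'^2)+f''+\frac{f'^2}{n-m},$$
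and its eigenvalue on vectors tangent to the sphere is
$$e^{-2u}\bigl((k-1)\delta^{-2}-B\bigr),\qquad
B=e^{2u}\bigl(u''+(ku'-f')u'\bigr).$$
It suffices to find $u$ such that $\mathcal R\geq0$,
$\mathcal R\not\equiv0$ and $\sup B<\infty$. Then, for small
$\delta$, we have $\Ric_m\geq0$ everywhere and $\Ric_m>0$ on an open
set $U$ disjoint from $\gamma$, and Lemma \ref{l6} completes the
proof.

(a) Put $v=e^{f/k}$. After a reflection we may assume
$\int_0^\infty v^{-2}<\infty$. We claim that $f'$ and $v^{-2}$ are
bounded on $[0,\infty)$. Since $f''\leq Cv^{-2}$, the function
$f'(t)+C\int_t^\infty v^{-2}$ is nonincreasing. So $f'$ has a limit
in $[-\infty,\infty)$, and this limit is nonnegative because
$v^{-2}$ is integrable. Thus $f'$ is bounded. Then
$(v^{-2})'=-2f'v^{-2}/k$ is integrable, and the claim follows.

Let $\eta$ be smooth and nondecreasing, with $\eta=0$ for $t\leq0$
and $\eta=1$ for $t\geq1$. Put
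$$z(t)=1+\int_t^\infty\eta\,v^{-2}\,ds,\qquad u=\log(vz).$$
The function $z$ is bounded, and a computation gives
\begin{gather*}
\mathcal R=-\frac{k(v^2z')'}{v^2z}=\frac{k\eta'}{v^2z},\\
B=\frac{z^2v^2f''}{k}-z\eta'+\Bigl(\frac2k-1\Bigr)z\eta f'
+(k-1)\frac{\eta^2}{v^2}.
\end{gather*}
These have the required properties.

(b) Take $u=\frac14\log(1+t^2)$. Then $B$ is bounded. With $P$ as in
\eqref{P},
$$\mathcal R=\frac{c_m-k/2+P(c_m)t^2}{(1+t^2)^2}
=\frac{c_m-k/2}{(1+t^2)^2}>0 .$$

(c) Take $u=f/k$. Then $B=e^{2f/k}f''/k$ and
$$\mathcal R=\frac{m-1}{k(n-m)}\,f'^2. \qedhere$$
\end{proof}

For $m=\infty$, the same construction with $u=0$ and
$f=\varepsilon\sqrt{1+t^2}$ gives metrics that are not warped and
have $a_++a_-=2\varepsilon$. Examples with a weight of linear growth
also appear in \cite{Lim}. Examples without warped splitting under
spectral Ricci bounds are given in \cite{SWZ}.

Lemma \ref{l1} is useful because the integral of $d\phi$ along a
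geodesic depends only on the endpoints. This is not an accident of
the proof.

\begin{theorem}\label{t5}
Let $n\geq4$. There are a complete metric $g$ on $\R^n$ which is not
warped, a line $\gamma$, and a smooth vector field $X$ vanishing
along $\gamma$, such that $\Ric+\frac12\mathcal L_Xg\geq0$.
\end{theorem}

\begin{proof}
Write points as $(x,y)\in\R\times\R^{n-1}$, and put $r=|y|$,
$q=n-2\geq2$ and $s=x+\log r$. Define
$$\nu=\frac{r^2e^{2x}}{1+r^2e^{2x}}=\frac{e^{2s}}{1+e^{2s}},
\qquad g=dx^2+dr^2+r^2e^{-2\nu}g_{S^q},$$
$$X=-q\nabla\nu+2q\nu\,\partial_x+2nr\,\partial_r .$$
In Cartesian coordinates,
$$g=dx^2+e^{-2\nu}|dy|^2+r^{-2}(1-e^{-2\nu})(y\cdot dy)^2 .$$
So $g$ is smooth, and it is complete because $0\leq\nu<1$. The axis
$\gamma(t)=(t,0)$ is a line because $g\geq dx^2$. The field $X$ is
smooth and vanishes on the axis.

Off the axis, $g$ is a warped product over the flat
$(x,r)$-half-plane with warping function $e^u$, where
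$u=\log r-\nu$, and $X$ is horizontal. Hence
$\mathcal T=\Ric+\frac12\mathcal L_Xg$ has no mixed terms. Let
primes denote $d/ds$. The horizontal part of $\mathcal T$ is
\begin{align*}
&-q(\Hess u+du^2)-q\Hess\nu+2q\,d\nu\,dx+2n\,dr^2\\
&\qquad=q\,(2\,d\nu\,ds-d\nu^2)+2n\,dr^2
=q\nu'(2-\nu')\,ds^2+2n\,dr^2 .
\end{align*}
With $\Delta_0=\partial_x^2+\partial_r^2$, its value on unit
vertical vectors is
\begin{align*}
&(q-1)e^{-2u}-\Delta_0u-q|\nabla u|^2+Xu\\
&\qquad=\frac{(q-1)(e^{2\nu}-1+\nu')+\nu''}{r^2}
+\bigl(\nu''-2q\nu\nu'+2n(1-\nu')\bigr).
\end{align*}

Now $\nu'=2\nu(1-\nu)\in(0,\frac12]$, so the horizontal part is
positive definite. Also $\nu''=2\nu'(1-2\nu)\geq-2\nu'$ and
$e^{2\nu}-1\geq2\nu\geq\nu'$. Hence the numerator above is at least
$2(q-2)\nu'\geq0$, and the last bracket is at least $-1-q+n=1$. Thus
$\mathcal T>0$ off the axis, and $\mathcal T\geq0$ on the axis by
continuity. Finally, we apply Lemma \ref{l6} away from the axis,
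keeping $X$ fixed.
\end{proof}

We close with two problems that are not settled here. On a gradient
Ricci soliton, $\Ric_\infty=\lambda g$, we have
$f''=\lambda-\Ric(\dot\gamma,\dot\gamma)$. So by Theorem \ref{t3}
the soliton splits along a line $\gamma$ exactly when
$\Ric(\dot\gamma,\dot\gamma)\equiv0$. The question of
\cite[Section 3]{FLZ}, whether a shrinking soliton containing a line
must split, is not answered by this criterion. The second problem
concerns the one case that Theorem \ref{t4}(c) leaves out.

\begin{question}
For which $m\in(1,n)$, if any, does $\Ric_m\geq0$ force $M$ to split
along every line on which $\phi$ is constant?
\end{question}

\end{document}
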